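\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=70pt]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lv}{lv}
\newcommand{\F}{\mathbf{F}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}

\begin{document}
\title{Computing the entire sequence of the maximum degree of minors of a generic partitioned matrix as fast as the Hungarian method}
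\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the maximum degrees of the minors of all orders of a symbolic matrix $(A_{\alpha\beta}x_{\alpha\beta}t^{d_{\alpha\beta}})$ made of $\mu\times\nu$ blocks, where each $A_{\alpha\beta}$ is a $2\times2$ matrix over a field. Iwamasa computed this sequence in $O(\mu\nu\min\{\mu,\nu\}^2)$ time. We give a deterministic combinatorial algorithm that runs in $O(r(m+n\log n))$ time, where $r$ is the rank, $m$ is the number of nonzero blocks, and $n=\min\{\mu,\nu\}$. This is $O(\mu\nu\min\{\mu,\nu\})$, and it equals the Fredman--Tarjan bound for the special case of weighted bipartite matching.

The blocks need not be monomials in $t$. The same bound on the number of field operations holds for arbitrary blocks over any valued field, with several variables allowed in a block. The algorithm also extends to every block shape for which the underlying minimax formula is valid.
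\end{abstract}
\begin{quote}
{\bf Keywords:} Generic partitioned matrix, Degree of minor, Weighted Edmonds' problem, Hungarian method, Valued field
\end{quote}

\section{Introduction}\label{sec:intro}
The Hungarian method~\cite{Kuhn} finds, for every $k$, a heaviest matching of size $k$ in a weighted bipartite graph. Each augmentation costs one shortest path computation. With Fibonacci heaps the total time is $O(r(m+n\log n))$ for a graph with $O(n)$ nodes, $m$ edges, and matching number $r$~\cite{FT}. The output has an algebraic meaning. For a matrix $A$ whose entries are polynomials in $t$, put
\[
\delta_k(A):=\max\{\deg\det B \mid B\text{ is a $k\times k$ submatrix of }A\},
\]
where $\delta_0(A):=0$ and $\max\emptyset:=-\infty$. If $A$ has the entry $x_{ij}t^{d_{ij}}$ for each edge $ij$ of weight $d_{ij}$, then $\delta_k(A)$ is the largest weight of a matching of size $k$. Computing all $\delta_k(A)$ for a general matrix that is linear in the variables $x$ is the weighted form of Edmonds' problem~\cite{Edmonds,Hirai}.

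This paper concerns \emph{$(2\times2)$-type generic partitioned polynomial matrices}
\begin{equation}\label{eq:monomial}
A(t)=\bigl(A_{\alpha\beta}\,x_{\alpha\beta}\,t^{d_{\alpha\beta}}\bigr)_{1\le\alpha\le\mu,\ 1\le\beta\le\nu},
\end{equation}
in which $A_{\alpha\beta}$ is a $2\times2$ matrix over a field $\F$, the $x_{\alpha\beta}$ are distinct variables, and $d_{\alpha\beta}\in\Z$. Iwamasa~\cite{Iwamasa} extended the Hungarian method to this class and computed the entire sequence $(\delta_k(A(t)))_k$ in $O(\mu\nu\min\{\mu,\nu\}^2)$ time. We know of no better bound in the later literature. Our first result closes the gap to bipartite matching. Throughout, $r$ is the rank of the input and $n:=\min\{\mu,\nu\}$.

\begin{theorem}\label{thm:main}
Let $A(t)$ be a matrix of the form~\eqref{eq:monomial}, given by its $m$ nonzero blocks. A deterministic combinatorial algorithm computes the entire sequence $(\delta_k(A(t)))_k$ in $O(r(m+n\log n))$ time, and hence in $O(\mu\nu\min\{\mu,\nu\})$ time. For $\F=\Q$ the algorithm is strongly polynomial.
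\end{theorem}

As in~\cite{Iwamasa}, an arithmetic operation on $\F$ or on the weights takes unit time. The saving is a factor of $n$ on dense inputs, and about $n^2/\log n$ when $\mu=\nu$ and $m=O(n)$. Bipartite matching is the case where every nonzero $A_{\alpha\beta}$ is $\diag(1,0)$. So any improvement of Theorem~\ref{thm:main} would also improve the Fredman--Tarjan bound.

The monomial form of the blocks is not needed. Let $\K$ be a \emph{valued field}, that is, a field with a map $\deg\colon\K\to\R\cup\{-\infty\}$ such that $\deg ab=\deg a+\deg b$, $\deg(a+b)\le\max\{\deg a,\deg b\}$, and $\deg a=-\infty$ exactly when $a=0$. Examples are $\F(t)$ with the degree in $t$, and $\Q$ with the negative of a $p$-adic valuation. The degree of a polynomial in $x$ over $\K$ will mean the largest degree of its coefficients. Let $G$ be a bipartite multigraph with $\mu$ \emph{row nodes}, $\nu$ \emph{column nodes}, and a set $E$ of $m$ edges. Each node $\gamma$ has a \emph{size} $s_\gamma\ge1$, and each edge $e=\alpha\beta$ carries a nonzero matrix $A_e\in\K^{s_\alpha\times s_\beta}$ and its own variable $x_e$. These data define the \emph{generic partitioned matrix}
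\begin{equation}\label{eq:general}
A=\Bigl(\sum_{e\in E\text{ joining }\alpha\text{ and }\beta}A_ex_e\Bigr)_{\alpha,\beta}.
\end{equation}
We put $s:=\max_\gamma s_\gamma$ and impose one condition:
\begin{description}
\item[(Size)] Each $A_e$ is $2\times2$, or has one row, or has one column.
\end{description}

\begin{theorem}\label{thm:general}
Let $A$ be a matrix of the form~\eqref{eq:general} over a valued field $\K$, satisfying {\rm(Size)}. The entire sequence $(\delta_k(A))_k$ can be computed deterministically with $s^{O(1)}\cdot r(m+n\log n)$ operations. An operation is an arithmetic operation in $\K$, an evaluation of $\deg$, or an addition or comparison of degrees or integers. The bit complexity is polynomial for $\K=\Q$ with a $p$-adic valuation, and for $\K=\Q(t)$ with densely encoded entries.
\end{theorem}

The algorithm also proves a minimax formula for $\delta_k(A)$ (Theorem~\ref{thm:minmax}). That formula fails for every block shape that (Size) excludes (Remark~\ref{rmk:sharp}). We make no claim about the complexity of the problem for those shapes.

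The algorithm of~\cite{Iwamasa} searches among labelings by lines and then rewrites the augmenting path up to $O(n^2)$ times. We avoid both steps. We attach to each edge $f$ of the current matching a \emph{backward matrix} $R_f$, which is the logarithmic derivative, with respect to $A_f$, of the corresponding coefficient of a minor. This gives a residual network whose arcs carry matrices. The difference $\delta_{k+1}-\delta_k$ turns out to be the largest degree of a matrix product along a source--sink walk. One run of Dijkstra's algorithm, adapted to lattices, finds such a walk and updates the dual solution. The main point is that, with a suitable tie-breaking rule, the walk can be added to the matching as it stands.

\paragraph{Related work.}
Partitioned matrices go back to Ito, Iwata, and Murota~\cite{IIM}. Iwata and Murota~\cite{IM} proved a minimax formula for the rank in the $2\times2$ case, and Hirai and Iwamasa~\cite{HI} computed this rank combinatorially in $O((\mu\nu)^2n)$ time. For~\eqref{eq:monomial}, strongly polynomial solvability was first shown by Hirai and Ikeda~\cite{HIk} through the noncommutative version of the problem. Hirai, Iwamasa, Oki, and Soma~\cite{HIOS} gave a Hungarian-type algorithm for the noncommutative version; on~\eqref{eq:monomial} it uses the algorithm of~\cite{HI} as a subroutine. For blocks that are arbitrary polynomials, the combinatorial relaxation approach~\cite{Murota,Hirai} applies, but its iteration bound grows with the degrees of the entries.

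Several of our ingredients come from earlier work. The use of $2$-matchings with doubled edges, the exclusion of cycles with a nonsingular color class, and the rearrangement step follow~\cite{HI,Iwamasa}. Lattices were used as dual variables in~\cite{Hirai}, and Theorem~\ref{thm:minmax} is a block-diagonal, commutative form of the duality theorems in~\cite{Hirai,HIOS,Iwamasa}. The trace formula in Lemma~\ref{lem:weight} is known from the double-dimer model~\cite{Kenyon,DKS}. The modules computed in Section~\ref{subsec:finding} are analogous to the forward modules of weighted automata~\cite{BCSW}. The filtration in Section~\ref{sec:augment} is a variant of the Wong sequence~\cite{IKQS}, and it plays the role of the no-shortcut lemma of matroid intersection.

\paragraph{Organization.}
Section~\ref{sec:duality} defines matchings and potentials and states the minimax formula. Section~\ref{sec:walk} introduces augmenting walks, describes the algorithm, and shows how to find an augmenting walk. Section~\ref{sec:augment} proves that augmentation is correct. Section~\ref{sec:numbers} bounds the numbers that occur and completes the proofs of the two main theorems.

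\paragraph{Notations.}
The letters $\alpha$, $\beta$, and $\gamma$ stand for a row node, a column node, and an arbitrary node. We assume that $E\ne\emptyset$, that $G$ has no isolated node, and, by transposition, that $\mu\le\nu$. Thus $n=\mu$ and $\mu+\nu\le2m$. The number of columns of $A$ is $N$. The $O$-notation hides factors polynomial in $s$.

We assume that $\deg$ takes a value other than $0$ and $-\infty$; if it does not, regard $\K$ as a subfield of $\K(t)$. The algorithm never leaves the original field. Let $\calO:=\{a\in\K\mid\deg a\le0\}$, and let $\kappa:=\calO/\{a\mid\deg a<0\}$ be the residue field. A matrix over $\calO$ is called \emph{integral}, and its \emph{residue} is its image over $\kappa$.

\section{Duality theorem}\label{sec:duality}

\subsection{Matching concept}
We add to $G$ a row node $\alpha_0$ and a column node $\beta_0$, both of size one, called the \emph{terminals}. For each original column node $\beta$ we add $s_\beta$ edges $\alpha_0\beta$, whose matrices are the unit row vectors. For each original row node $\alpha$ we add $s_\alpha$ edges $\alpha\beta_0$, whose matrices are the unit column vectors. These \emph{terminal edges} correspond to the columns and rows of $A$, and they satisfy (Size). Let $\hat E$ be the enlarged edge set.

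A \emph{matching} is a function $z\colon\hat E\to\Z_{\ge0}$ such that $\sum_{e\ni\gamma}z(e)=s_\gamma$ for each nonterminal node $\gamma$, and $z(e)\le1$ for each terminal edge $e$. Its \emph{size} is $\sum_{e\in E}z(e)$. Take the graph formed by the support of $z$, and split each terminal into leaves of size one, one leaf for each incident edge. The connected components of the resulting graph are the \emph{components} of $z$. By (Size), each of them is of one of the following types:
\begin{itemize}
\item a \emph{double edge}, that is, an edge $e$ with $z(e)=2$ between two nodes of size two;
\item a \emph{star}, with a center $\gamma$ of size $s_\gamma\ne2$ and $s_\gamma$ leaves of size one;
\item a \emph{path}, with two ends of size one and at least one inner node, all inner nodes having size two;
\item a \emph{cycle} of nodes of size two, possibly formed by two parallel edges.
\end{itemize}
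The edges of a cycle $C$ alternate between two \emph{color classes} $C^+$ and $C^-$.

For a component $C$, let $B_C$ be the square matrix that~\eqref{eq:general} defines from the nodes and edges of $C$. Let $c_C\in\K$ be the coefficient of $\prod_{e\in C}x_e^{z(e)}$ in $\det B_C$. The \emph{weight} of $z$ is $w(z):=\sum_C\deg c_C$.

A \emph{placement} of $C$ chooses $z(e)$ entries of $A_e$ for each $e\in C$, so that each row and each column of $B_C$ is covered exactly once. By the Leibniz formula, $c_C$ is a signed sum, over all placements, of the products of the chosen entries. A placement of $z$ consists of a placement of each component.

\begin{lemma}\label{lem:weight}
\begin{itemize}
\item[{\rm(1)}] $\delta_k(A)$ is the maximum weight of a matching of size $k$.
\item[{\rm(2)}] For a double edge $e$ we have $c_C=\det A_e$. For a star, $c_C$ is, up to sign, the determinant of the vectors on its edges.
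\item[{\rm(3)}] Let $C$ be a path or a cycle with consecutive edges $f_i=\gamma_{i-1}\gamma_i$ $(1\le i\le l)$. Let $M_i$ be $A_{f_i}$ if $\gamma_{i-1}$ is a row node, and $A_{f_i}^\top$ otherwise. With $J:=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$,
\[
c_C=\begin{cases}\pm M_1JM_2J\cdots JM_l&\text{if $C$ is a path},\\ \pm\tr(M_1JM_2J\cdots M_lJ)&\text{if $C$ is a cycle},\end{cases}
\]
where the sign does not depend on the matrices.
\end{itemize}
\end{lemma}
\begin{proof}
(1). Let $z$ have size $k$. Delete from $A$ the rows and columns that correspond to the terminal edges in the support of $z$. A $k\times k$ submatrix remains, and the coefficient of $\prod_{e\in E}x_e^{z(e)}$ in its determinant is $\pm\prod_Cc_C$. Every monomial of every minor of order $k$ arises in this way.

(2) is immediate.

(3). Both sides are linear in each $M_i$, so we may assume $M_i=a_ib_i^\top$ for vectors $a_i,b_i$. Then $B_C=U\diag(x_{f_1},\dots,x_{f_l})V$ for square matrices $U$ and $V$. After permutation, $U$ is block diagonal with one block for each row node, and $V$ with one block for each column node. The block of a node $\gamma_i$ of size two has determinant $\pm\det(b_i,a_{i+1})=\pm b_i^\top Ja_{i+1}$, with cyclic indices for a cycle. The blocks of the ends of a path are the scalars $a_1$ and $b_l$. Multiplying these determinants gives the formula.
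\end{proof}

\subsection{Minimax formula}
A \emph{potential} is a family $P$ of nonsingular matrices $P_\gamma\in\K^{s_\gamma\times s_\gamma}$, one for each node, such that $P_{\beta_0}=1$ and
\[
A_e^P:=P_\alpha^{-1}A_eP_\beta\quad\text{is integral for every }e=\alpha\beta\in\hat E.
\]
In terms of the \emph{lattices} $\Lambda_\gamma:=P_\gamma\calO^{s_\gamma}$, the last condition says that $A_e\Lambda_\beta\subseteq\Lambda_\alpha$. We write $\bar A_e$ for the residue of $A_e^P$, and define
\[
D_k(P):=\sum_{\alpha\ne\alpha_0}\deg\det P_\alpha-\sum_{\beta\ne\beta_0}\deg\det P_\beta+(N-k)\deg P_{\alpha_0}.
\]

\begin{theorem}\label{thm:minmax}
Suppose that {\rm(Size)} holds. For every $k\ge0$, the following values are equal:
\begin{description}
\item[{\rm(i)}] $\delta_k(A)$;
\item[{\rm(ii)}] $\max\{w(z)\mid z\text{ is a matching of size }k\}$;
\item[{\rm(iii)}] $\inf\{D_k(P)\mid P\text{ is a potential}\}$.
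\end{description}
The infimum is attained whenever it is finite.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:weight} gives (i) $=$ (ii). Let $c_C^P$ denote $c_C$ computed from the matrices $A_e^P$. It lies in $\calO$, and
\begin{equation}\label{eq:covariance}
c_C^P=c_C\prod_{\beta\in C}\det P_\beta\Big/\prod_{\alpha\in C}\det P_\alpha ,
\end{equation}
where a leaf split from a terminal uses the matrix of that terminal. In a matching $z$ of size $k$, the terminal $\alpha_0$ is split into $N-k$ leaves. Hence
\begin{equation}\label{eq:gap}
w(z)-D_k(P)=\sum_C\deg c_C^P\le0 ,
\end{equation}
which gives (ii) $\le$ (iii). Equality and attainment follow from the algorithm in Section~\ref{subsec:definition}.
\end{proof}

We write $\bar c_C$ for the residue of $c_C^P$, and say that $P$ is \emph{tight} for $z$ if $\bar c_C\ne0$ for every component $C$. By~\eqref{eq:gap}, in that case $w(z)=\delta_k(A)=D_k(P)$.

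\begin{remark}\label{rmk:sharp}
Let $\K=\F(t)$, and regard the variables $x_e$ as noncommutative. The degree of the Dieudonn\'e determinant is additive under matrix products and nonpositive on integral matrices~\cite[Lemmas~2.8 and~2.10]{Hirai}. Apply these facts to $A$ bordered by the unit vectors of the rows and columns to be deleted. It follows that $D_k(P)$ bounds the degrees of the noncommutative minors of order $k$, whatever the block sizes are. Under (Size), our algorithm therefore solves the noncommutative problem as well.

Iwata and Murota~\cite{IM} found a matrix over $\F$, with blocks of shapes $2\times2$ and $3\times2$, whose noncommutative rank $k$ exceeds its rank (see also~\cite[Section~1]{Iwamasa}). For this matrix, (i) is $-\infty$ and (iii) is nonnegative. Padding with zeros, and transposing if necessary, gives such a matrix with all blocks of any one prescribed shape that (Size) excludes.
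\end{remark}

\section{Augmenting walk}\label{sec:walk}
A matching $z$ is \emph{reduced} if $w(z)>-\infty$ and
\begin{equation}\label{eq:reduced}
\deg c_C>\sum_{f\in C^\sigma}\deg\det A_f\qquad\text{for every cycle $C$ of $z$ and every }\sigma\in\{+,-\}.
\end{equation}
By~\eqref{eq:covariance}, replacing each $A_e$ by $A_e^P$ shifts both sides by the same amount. An \emph{optimal pair} $(z,P)$ consists of a reduced matching and a potential that is tight for it. The algorithm maintains an optimal pair and raises the size of $z$ by one in each iteration.

\subsection{Rearrangement}
Fix a potential $P$, and call a $2\times2$ edge $e$ \emph{regular} if $\bar A_e$ is nonsingular. The \emph{rearrangement} of $z$ treats each cycle that has a color class consisting of regular edges. It turns the edges of one such class into double edges and removes the other class.

\begin{lemma}\label{lem:rearrange}
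Suppose that each component $C$ of $z$ satisfies $\bar c_C\ne0$ or is a cycle of regular edges. Then the rearrangement gives a matching $z^*$ of the same size such that $(z^*,P)$ is an optimal pair.
\end{lemma}
\begin{proof}
The new double edges are regular, and each surviving component has $\bar c_C\ne0$. So $P$ is tight for $z^*$. In a surviving cycle each color class contains an edge with $\deg\det A_f^P<0$, while $\deg c_C^P=0$. This gives~\eqref{eq:reduced}.
\end{proof}

\subsection{Backward matrices}
Let $z$ be reduced, and let $f=\alpha\beta$ be an edge of a component $C$. We define the \emph{backward matrix} $R_f\in\K^{s_\beta\times s_\alpha}$ as follows. If $f$ is a double edge, then $R_f:=A_f^{-1}$. Otherwise $c_C$ is linear in $A_f$, and $R_f$ is determined by
\[
\tr(R_fX)=\frac{c_C|_{A_f=X}}{c_C}\qquad(X\in\K^{s_\alpha\times s_\beta}).
\]
By~\eqref{eq:covariance}, replacing each $A_e$ by $A_e^P$ replaces $R_f$ by $R_f^P:=P_\beta^{-1}R_fP_\alpha$. If this matrix is integral, we write $\bar R_f$ for its residue.

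\begin{lemma}\label{lem:backward}
Let $C$ be a component other than a double edge.
\begin{itemize}
\item[{\rm(1)}] We have $\tr(A_fR_f)=1$ for $f\in C$. For all nodes $\alpha,\beta$ of $C$,
\[
\sum_{f\in C,\ f\ni\alpha}A_fR_f=I,\qquad\sum_{f\in C,\ f\ni\beta}R_fA_f=I .
\]
\item[{\rm(2)}] If $C$ is a cycle, then $\det R_f=c_C^{-2}\prod_{g\in C\setminus\{f\}}\det A_g$. Otherwise $\rank R_f\le1$.
\item[{\rm(3)}] The matrices $R_f$ $(f\in C)$ can be computed with $O(|C|)$ operations in total.
\end{itemize}
\end{lemma}
\begin{proof}
The trace is one by definition. Multiplying all the matrices $A_f$ at $\alpha$ on the left by $I+\varepsilon X$ multiplies $c_C$ by $\det(I+\varepsilon X)$. The terms linear in $\varepsilon$ give $\sum_{f\ni\alpha}\tr(R_fXA_f)=\tr X$ for all $X$. This is the identity at $\alpha$, and the identity at $\beta$ is symmetric.

For a star, the $R_f$ are the rows or the columns of the inverse of the matrix in Lemma~\ref{lem:weight}(2). For a cycle, Lemma~\ref{lem:weight}(3) shows that $R_{f_i}$ or its transpose is
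\[
\pm c_C^{-1}(JM_{i+1}\cdots JM_l)\,J\,(M_1J\cdots M_{i-1}J).
\]
For a path the same expression holds without the middle factor $J$, and it is then a column times a row. This proves (2). All prefix and suffix products can be computed in linear time, which proves (3).
\end{proof}

The next proposition shows that the backward matrices detect tightness. It also gives a normal form that we use in Section~\ref{sec:augment}.

\begin{proposition}\label{prop:normal}
Let $z$ be reduced. A potential $P$ is tight for $z$ if and only if every $R_f^P$ is integral. In this case each color class of each cycle contains an edge that is not regular. Moreover, for each component $C$ other than a double edge, there are bases of the spaces $\kappa^{s_\gamma}$ $(\gamma\in C)$ and a placement of $C$ with the following properties:
\begin{itemize}
\item[{\rm(N1)}] The placed entry of $\bar A_f$ is nonzero, and no other nonzero entry of $\bar A_f$ lies in its row or column.
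\item[{\rm(N2)}] The only nonzero entry of $\bar R_f$ is the inverse of the placed entry, in the transposed position.
\end{itemize}
\end{proposition}
\begin{proof}
We replace each $A_e$ by $A_e^P$. The entries of $c_CR_f$ are polynomials with integer coefficients in the entries of the $A_g$. Hence tightness implies that every $R_f$ is integral.

Suppose conversely that every $R_f$ is integral. For a double edge, both $A_f$ and $A_f^{-1}$ are integral, so $\bar c_C\ne0$. Let $C$ be any other component. If $C$ is a cycle, then~\eqref{eq:reduced} and $\deg c_C\le0$ show that each color class contains an edge that is not regular.

For $f=\alpha\beta\in C$, put $\Pi_{\alpha,f}:=\bar A_f\bar R_f$ and $\Pi_{\beta,f}:=\bar R_f\bar A_f$. These matrices have trace one. They also have rank at most one. For a star or a path this is Lemma~\ref{lem:backward}(2). For a cycle it holds because $\det(A_fR_f)=c_C^{-2}\prod_{g\in C}\det A_g$ has negative degree by~\eqref{eq:reduced}. So at each node $\gamma$ of $C$ we have $s_\gamma$ matrices $\Pi_{\gamma,f}$ of rank one, and their sum is the identity. Their images therefore form a direct sum decomposition of $\kappa^{s_\gamma}$, and the $\Pi_{\gamma,f}$ are the associated projections. Choose a basis vector $b_{\gamma,f}$ in each image, taking $1$ if $s_\gamma=1$. Place $f$ at the entry $(b_{\alpha,f},b_{\beta,f})$.

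We have $\bar A_f\Pi_{\beta,f}=\Pi_{\alpha,f}\bar A_f$ and $\bar R_f\Pi_{\alpha,f}=\Pi_{\beta,f}\bar R_f$. So the rest of the row and column of the placed entry is zero in $\bar A_f$, and likewise for the transposed position in $\bar R_f$. These two entries are mutually inverse, since $\bar R_f\bar A_f$ fixes $b_{\beta,f}$. This proves (N1).

By (Size), the only other entry of $\bar A_f$ that can be nonzero is the \emph{opposite} entry of a $2\times2$ matrix, which shares neither a row nor a column with the placed one. Suppose that a placement with nonzero entries uses the opposite entry of some edge. Then it must do so on the adjacent edges, and hence on all of $C$. This makes $C$ a cycle of regular edges, which we have excluded. So exactly one placement contributes to $\bar c_C$, and $\bar c_C\ne0$. Thus $P$ is tight.

Finally, Lemma~\ref{lem:backward}(2) now gives $\rank\bar R_f\le1$, because a cycle has at least two edges that are not regular. Hence the opposite entry of $\bar R_f$ is zero, which proves (N2).
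\end{proof}

\subsection{Definition of an augmenting walk}\label{subsec:definition}
The \emph{residual network} of a reduced matching $z$ has the nodes of $G$ and the two terminals, which are not split here. Each edge $e=\alpha\beta\in\hat E$ gives a \emph{forward arc} $\beta\to\alpha$ with matrix $A_e$. Each edge $f=\alpha\beta$ with $z(f)>0$ also gives a \emph{backward arc} $\alpha\to\beta$ with matrix $R_f$. An edge, and each of its arcs, is \emph{new} if $z$ vanishes on it, and \emph{old} otherwise. Proposition~\ref{prop:normal} says that a potential is tight for $z$ exactly when every arc maps the lattice of its tail into the lattice of its head.

For a walk $W$ from $\alpha_0$ to $\gamma$, let $v(W)\in\K^{s_\gamma}$ be the vector obtained from $1\in\K$ by applying the matrices of the arcs in order. The \emph{length} of $W$ is the pair
\[
(\text{number of new arcs},\ \text{number of arcs}),
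\]
and lengths are compared lexicographically. An \emph{augmenting walk} is a walk $W$ from $\alpha_0$ to $\beta_0$ with $v(W)\ne0$ that maximizes $\deg v(W)$ and, subject to this, has minimum length.

The algorithm rests on two theorems, proved in Section~\ref{subsec:finding} and Section~\ref{sec:augment}, respectively.

\begin{theorem}\label{thm:find}
Let $(z,P)$ be an optimal pair with $z$ of size $k$. With $O(m+n\log n)$ operations we can do one of the following:
\begin{itemize}
\item[{\rm(1)}] conclude that $\inf_{P'}D_j(P')=-\infty$ for all $j>k$;
\item[{\rm(2)}] find an augmenting walk $W$ with $O(n)$ arcs, and a potential $P'$ that is tight for $z$ and satisfies $\deg P'_{\alpha_0}=-\deg v(W)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:augment}
Let $W$ and $P'$ be as in Theorem~\ref{thm:find}{\rm(2)}. Define $z'$ from $z$ by adding one on an edge each time $W$ uses its forward arc, and subtracting one each time $W$ uses its backward arc. Then $z'$ is a matching of size $k+1$. With respect to $P'$, each component $C$ of $z'$ satisfies $\bar c_C\ne0$ or is a cycle of regular edges.
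\end{theorem}

\begin{description}
\item[Initialization:] Let $z$ be one on the terminal edges and zero on $E$. Let $\theta^{-1}$ be an entry of largest degree among the $A_e$ $(e\in E)$. Put $P_{\alpha_0}:=\theta$ and $P_{\beta_0}:=1$, and put $P_\alpha:=I$ and $P_\beta:=\theta I$ for the other nodes. This is an optimal pair of size $k=0$, and $\delta_0=0$.
\item[Iteration:] Apply Theorem~\ref{thm:find}. In case (1), output $\delta_j=-\infty$ for all $j>k$ and stop. In case (2), output $\delta_{k+1}=\delta_k+\deg v(W)$. Then replace $P$ by $P'$, replace $z$ by the rearrangement of $z'$, increase $k$ by one, and repeat.
\end{description}

By Theorem~\ref{thm:augment} and Lemma~\ref{lem:rearrange}, the new pair is optimal. Therefore
\[
\delta_{k+1}(A)=D_{k+1}(P')=D_k(P')-\deg P'_{\alpha_0}=\delta_k(A)+\deg v(W).
\]
The output in case (1) is correct by~\eqref{eq:gap}. There are $r+1$ iterations, and each takes $O(m+n\log n)$ operations. This proves Theorem~\ref{thm:minmax} and the operation count in Theorem~\ref{thm:general}.

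\subsection{Finding an augmenting walk}\label{subsec:finding}
Let $(z,P)$ be an optimal pair. For each node $\gamma$, let $S_\gamma$ be the $\calO$-module generated by the vectors $v(W)$ of all walks $W$ from $\alpha_0$ to $\gamma$. The following variant of Dijkstra's algorithm computes these modules.

Each node $\gamma$ holds a basis of $\K^{s_\gamma}$ whose members are either \emph{free} or \emph{selected}. At the start, the basis consists of the columns of $P_\gamma$, and all of them are free. We also keep a set of walks, called \emph{candidates}, which at first contains only the trivial walk at $\alpha_0$. To define the \emph{key} of a candidate $W$, expand $v(W)$ in the current basis of its last node. The key is the largest degree of a coefficient of a free vector, or $-\infty$ if no vector is free. We repeat the following step while some key is finite.
\begin{description}
\item[Selection:] Take a candidate $W$ of largest key, and let $\gamma$ be its last node. In the basis of $\gamma$, replace a free vector whose coefficient attains the key by $v(W)$, and mark $v(W)$ as selected. For each arc leaving $\gamma$, make the extension of $W$ by that arc a candidate.
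\end{description}
At most $s_\gamma$ selections take place at $\gamma$.

\begin{lemma}\label{lem:dijkstra}
When the procedure stops, the selected vectors at $\gamma$ generate $S_\gamma$. This remains true if $\deg$ takes its values in an arbitrary totally ordered abelian group.
\end{lemma}
\begin{proof}
For $\theta\in\K\setminus\{0\}$ of degree $\rho$, put $\Lambda_\gamma(\rho):=\theta\Lambda_\gamma$. Let $X_\gamma(\rho)$ be the $\calO$-module generated by the selected vectors at $\gamma$ and by $\theta$ times the free vectors. Let $\rho$ be the key used in the latest selection, or the key of the trivial walk before the first selection. We claim that, for every $\gamma$,
\begin{equation}\label{eq:invariant}
X_\gamma(\rho)\text{ contains $\Lambda_\gamma(\rho)$ and the vectors of all candidates ending at $\gamma$.}
\end{equation}
This holds at the start. Suppose that it holds before a selection with key $\rho'$. Then $\rho'\le\rho$, and every candidate has integral coefficients on the selected vectors. Since $\rho'$ is the largest key, every candidate lies in the module $X_\gamma(\rho')$ of its last node. Taking $\eta$ of degree $\rho'-\rho\le0$, we also get
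\[
\Lambda_\gamma(\rho')=\eta\Lambda_\gamma(\rho)\subseteq\eta X_\gamma(\rho)\subseteq X_\gamma(\rho').
\]
So~\eqref{eq:invariant} holds for $\rho'$ just before the selection.

Let $W$ be selected at $\gamma$. The exchange does not alter $X_\gamma(\rho')$, because the coefficient of the removed vector has degree exactly $\rho'$. The free vectors are columns of $P_\gamma$. Hence $v(W)$ is the sum of an integral combination of vectors selected earlier and a vector in $\Lambda_\gamma(\rho')$. An arc $\gamma\to\gamma'$ sends the first summand to an integral combination of vectors of existing candidates. It sends the second into $\Lambda_{\gamma'}(\rho')$. So the new candidates also satisfy~\eqref{eq:invariant}, and the claim follows.

At the end all keys are $-\infty$. By~\eqref{eq:invariant}, the vector of each candidate is then an integral combination of selected vectors. Thus the modules generated by the selected vectors are mapped into one another by the arcs, and the one at $\alpha_0$ contains $1$. They therefore contain every $v(W)$ and are equal to the $S_\gamma$.
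\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:find}]
We compute the backward matrices with $O(m)$ operations by Lemma~\ref{lem:backward}(3). We then run the procedure, breaking ties between equal keys in favor of the shorter walk.

\emph{The walk.} The tie-breaking rule amounts to running the procedure over a larger field. Give $\K(\epsilon_1,\epsilon_2)$ the valuation in which $a\epsilon_1^i\epsilon_2^j$ has degree $(\deg a,-i,-j)$, ordered lexicographically, and a polynomial has the largest degree of its terms. Multiply the matrix of each old arc by $\epsilon_2$ and that of each new arc by $\epsilon_1\epsilon_2$. The arcs still respect the lattices spanned by the $P_\gamma$. The key of a walk becomes its former key followed by the negative of its length, so the two runs make the same choices. Lemma~\ref{lem:dijkstra} applies to both. Hence the selected vectors generate the $S_\gamma$, and a walk selected at $\beta_0$ is an augmenting walk. All prefixes of a selected walk are selected, and there are $O(n)$ selections at row nodes. So each selected walk has $O(n)$ arcs.

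\emph{The potential.} Let $\theta\ne0$ satisfy $\theta S_{\beta_0}\subseteq\calO$, and put
\[
\Lambda'_\gamma:=\Lambda_\gamma+\theta S_\gamma .
\]
A basis $P'_\gamma$ of $\Lambda'_\gamma$ can be chosen among the columns of $P_\gamma$ and $\theta$ times the selected vectors. Indeed, start from $P_\gamma$ and take the latter vectors one by one. If a vector has a coordinate of positive degree in the current basis, exchange it for a basis vector whose coordinate has the largest degree. This gives $P'_{\beta_0}=1$. Every arc respects the lattices $\Lambda'_\gamma$. By Proposition~\ref{prop:normal}, $P'$ is a potential that is tight for $z$. Closed walks at $\alpha_0$ preserve $\Lambda_{\alpha_0}$, so $S_{\alpha_0}=\calO$ and $\deg P'_{\alpha_0}=\max\{\deg P_{\alpha_0},\deg\theta\}$.

If nothing is selected at $\beta_0$, then $S_{\beta_0}=0$ and $\deg\theta$ can be arbitrarily large. For $j>k$, the value $D_j(P')=w(z)-(j-k)\deg P'_{\alpha_0}$ then tends to $-\infty$. This is case (1). Otherwise let $W$ be the walk selected at $\beta_0$, and take $\theta:=1/v(W)$. Since $v(W)\Lambda_{\alpha_0}\subseteq\calO$, we have $\deg P_{\alpha_0}\le\deg\theta$. This is case (2).

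\emph{The running time.} We store each walk by its last arc and a pointer to its prefix. There are $O(m)$ candidates. The key of each is computed when it is created, and again after each of the at most $s$ selections at its last node. We keep the nodes in a Fibonacci heap~\cite{FT}, ordered by the largest key of their candidates. A new candidate can only increase this value, at amortized cost $O(1)$. A selection costs one deletion and one insertion.

It remains to limit the heap to $O(n)$ nodes. There are $n$ nonterminal row nodes, and at most $k\le sn$ column nodes meet an edge $e\in E$ with $z(e)>0$. Let $\beta\ne\beta_0$ be any other column node. It is entered only by its $s_\beta$ arcs from $\alpha_0$, whose matrices are the unit vectors, and $\Lambda_\beta=P_{\alpha_0}\calO^{s_\beta}$. These one-arc walks have the same key as the trivial walk, and they keep it until they are selected. No nontrivial walk is shorter. So we may select them immediately after the trivial walk, without using the heap. The total cost is $O(m+n\log n)$.
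\end{proof}

\section{Augmentation}\label{sec:augment}
In this section we prove Theorem~\ref{thm:augment}. All residues are taken with respect to $P'$. The words ``old'' and ``new'' always refer to $z$.

For a walk $W'$ from $\alpha_0$, let $\bar v(W')$ be the vector obtained from $1\in\kappa$ by applying the matrices $\bar A_e$ and $\bar R_f$ along $W'$. If $W'$ ends at $\beta_0$, then $\bar v(W')$ is the residue of $v(W')P'_{\alpha_0}$. It is nonzero exactly when $\deg v(W')=\deg v(W)$. Hence
\begin{equation}\label{eq:shortest}
W\text{ is a shortest walk from $\alpha_0$ to $\beta_0$ with }\bar v(W)\ne0 .
\end{equation}
In particular, two different prefixes of $W$ with the same last node cannot have proportional vectors, since the part between them could be cut out. So $W$ meets the terminals only at its ends. We write
\[
W=(f_0,e_1,f_1,\dots,e_l,f_l),
\]
where the $f_i$ are backward arcs and the $e_i$ are forward arcs, each identified with its edge. Only $f_0$ and $f_l$ are terminal edges. Let $u_i$ and $v_i$ be the vectors of the prefixes that end just before and just after $f_i$. Thus $v_i=\bar R_{f_i}u_i$ and $u_i=\bar A_{e_i}v_{i-1}$. Let $\lambda_i$ be the number of new arcs among $e_1,\dots,e_i$, and put $L:=\lambda_l$.

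\subsection{Levels}
For $0\le\lambda<L$, let $F_\gamma^\lambda\subseteq\kappa^{s_\gamma}$ be spanned by the vectors $\bar v(W')$ of the walks from $\alpha_0$ to $\gamma$ with at most $\lambda$ new arcs. For $\lambda\ge L$, put $F_\gamma^\lambda:=\kappa^{s_\gamma}$. The \emph{level} $\lv(v)$ of a nonzero vector $v$ at $\gamma$ is the least $\lambda\ge0$ with $v\in F^\lambda_\gamma$. An old arc does not increase levels, and a new arc increases them by at most one. Moreover,
\begin{equation}\label{eq:levels}
\lv(u_i)=\lv(v_i)=\lambda_i .
\end{equation}
Indeed, if one of these vectors had a smaller level, then the rest of $W$ would be nonzero on the vector of some walk with fewer than $\lambda_i$ new arcs. This contradicts~\eqref{eq:shortest}.

We now choose a basis at each node so that every $F_\gamma^\lambda$ is spanned by basis vectors. On the components of $z$ other than double edges, we use the bases of Proposition~\ref{prop:normal}. They are suitable, because each coordinate projection $\Pi_{\gamma,f}$ is the matrix of a closed walk of two old arcs and so preserves $F_\gamma^\lambda$.

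Let $f=\alpha\beta$ be a double edge. The vectors $u_i$ with $f_i=f$ have distinct levels. Otherwise some $i$ with $f_i=f$ would be followed by an old arc $e_{i+1}$. This forces $e_{i+1}=f_{i+1}=f$ and $v_{i+1}=v_i$, which is impossible. Hence these $u_i$ extend to a suitable basis at $\alpha$. The maps $\bar R_f$ and $\bar A_f$ are mutually inverse, so they preserve levels. We take the image of this basis under $\bar R_f$ as the basis at $\beta$. Then $\bar A_f$ and $\bar R_f$ are identity matrices, and we place $f$ on the diagonal.

We have obtained a placement $\calM$ of $z$ with nonzero entries. From now on, rows and columns are indexed by the chosen basis vectors. By (N1) and (Size),
\begin{equation}\label{eq:old}
\text{for an old edge $f$, each row and column of $\bar A_f$ has at most one nonzero entry.}
\end{equation}
Put $o(e):=1$ for a new edge and $o(e):=0$ for an old edge. By the choice of the bases,
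\begin{equation}\label{eq:ineq}
\lv(a)\le\lv(b)+o(e)\qquad\text{whenever the entry $(a,b)$ of $\bar A_e$ is nonzero.}
\end{equation}
A nonzero entry is \emph{exact} if equality holds. Each entry $(a,b)$ of $\calM$, say in $\bar A_f$, is exact, because $\bar R_f$ sends $a$ to a nonzero multiple of $b$.

\subsection{The new placement}
For each $i$ there is an entry $(a_i,b_i)$ of $\calM$ in $\bar A_{f_i}$ such that $u_i$ has a nonzero $a_i$-coordinate and $v_i$ is a multiple of $b_i$. This follows from (N2) if $f_i$ is not a double edge, and otherwise we take $a_i=u_i$. By~\eqref{eq:levels}, $\lv(a_i)=\lv(b_i)=\lambda_i$. No two of the $v_i$ at the same node are proportional. So the $b_i$ are distinct, and hence so are the $a_i$.

Since $u_i=\bar A_{e_i}v_{i-1}$, the entry $(a_i,b_{i-1})$ of $\bar A_{e_i}$ is nonzero, and it is exact. Remove the entries $(a_i,b_i)$ from $\calM$, and add the entries $(a_i,b_{i-1})$ of the $\bar A_{e_i}$. Every basis vector at a nonterminal node is still covered once. Therefore $z'$ is a matching, and we obtain a placement $\calM'$ of $z'$ whose entries are all exact. The size of $z'$ is $k+l-(l-1)=k+1$.

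We record three properties of $W$.
\begin{description}
\item[(W1)] If $f_i$ is a double edge of $z$, then column $b_{i-1}$ of $\bar A_{e_i}$ has only one nonzero entry.
\item[(W2)] If $e_i$ is old, then it is regular and differs from $f_{i-1}$ and $f_i$.
\item[(W3)] For $1\le\lambda\le L$, let $g_\lambda$ be the $\lambda$th new arc of $W$. Its entry in $\calM'$ lies in a row of level $\lambda$ and a column of level $\lambda-1$.
\end{description}
Property (W1) holds because $a_i=u_i$, and (W3) is immediate. For (W2), note that $(a_i,b_{i-1})$ is not an entry of $\calM$, since $a_i\ne a_{i-1}$. By~\eqref{eq:old}, it is the entry opposite to the placed entry of a $2\times2$ edge with $z(e_i)=1$. So $e_i$ is regular, and its placed entry in $\calM$ covers neither $b_{i-1}$ nor $a_i$.

The part of $W$ strictly between $g_\lambda$ and $g_{\lambda+1}$ is called the \emph{$\lambda$th run}. It stays in one component of $z$. By (W2), it never uses the same edge twice in succession.

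\subsection{Absence of cancellation}
Let $C'$ be a component of $z'$. Changing bases does not affect whether $\bar c_{C'}$ vanishes.

Suppose first that $C'$ is a double edge $e$. If $e$ is old, then it is a double edge of $z$ or one of the $e_i$, so it is regular. If $e$ is new, then $e=e_i=e_j$ for some $i<j$, and $\lv(a_j)\ge\lv(b_{i-1})+2$. By~\eqref{eq:ineq}, the entry $(a_j,b_{i-1})$ is zero. So $\bar A_e$ is triangular with nonzero diagonal. In both cases $\bar c_{C'}\ne0$.

Now let $C'$ be a star, a path, or a cycle. If $\calM'$ gives the only placement of $C'$ with nonzero entries, then $\bar c_{C'}\ne0$. Suppose that $\calN$ is a different one. We must show that $C'$ is a cycle of regular edges. The sum of $\lv(a)-\lv(b)$ over the chosen entries is the same for all placements of $C'$. For $\calM'$ it equals $\sum_{e\in C'}o(e)$. By~\eqref{eq:ineq}, all entries of $\calN$ are therefore exact.

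\paragraph{(Case 1) $C'$ is a star.}
Each leaf has only one basis vector. By exactness, each edge covers a basis vector of the same level at the center in $\calN$ as in $\calM'$. An old edge has only one nonzero entry by~\eqref{eq:old}, so it is placed identically. By (W3), the new edges cover basis vectors of distinct levels, so they too are placed identically. This contradicts the choice of $\calN$.

\paragraph{(Case 2) $C'$ is a path or a cycle.}
Call a node of size two \emph{flipped} if $\calN$ and $\calM'$ assign its two basis vectors to its two edges in different ways. Call it \emph{flat} if its two basis vectors have the same level. Let $Q$ be a maximal connected set of flipped nodes. An edge of $C'$ is \emph{internal} if both of its ends are in $Q$, and is a \emph{boundary edge} if exactly one end is in $Q$. Comparing the two exact entries that $\calN$ and $\calM'$ choose on an edge gives the following facts.
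\begin{itemize}
\item[(a)] On a boundary edge, the two entries share a row or a column. So the edge is new by~\eqref{eq:old}, and its end in $Q$ is flat.
\item[(b)] On an internal edge, the two entries are opposite. So one end is flat if and only if the other is. If the edge is old, then it is regular by~\eqref{eq:old}. If its ends are not flat, then one of the other two entries is zero by~\eqref{eq:ineq}, and again the edge is regular.
\end{itemize}
By (b), either all nodes of $Q$ are flat or none is. Suppose that none is flat, or that no new edge of $C'$ meets $Q$. Then there is no boundary edge by (a). So $Q$ is the whole of a cycle, and all its edges are regular by (b), as required.

It remains to exclude the case in which all nodes of $Q$ are flat and some new edge meets $Q$. Deleting the new edges cuts $Q$ into paths of old edges. By exactness, the level is constant on each of these paths. Each has a new edge of $C'$ attached at both ends. Choose such a path $Q_0$ of least level $\lambda$. The two attached edges are distinct, since a new edge joins different levels. By (W3), they are $g_\lambda$ and $g_{\lambda+1}$, and $Q_0$ joins the head $\alpha$ of $g_\lambda$ to the tail $\beta$ of $g_{\lambda+1}$. The $\lambda$th run also goes from $\alpha$ to $\beta$.

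Write $g_\lambda=e_i$. Its tail has a basis vector of level $\lambda-1$, so it is not in $Q$ by the choice of $\lambda$. Hence $e_i$ is a boundary edge, and column $b_{i-1}$ of $\bar A_{e_i}$ has two nonzero entries. By (W1), $f_i$ is not a double edge of $z$. Therefore $\alpha$ lies on a path or a cycle $C$ of $z$, and $C$ contains both the run and $Q_0$.

We claim that $z'(f_i)=0$. Otherwise $f_i=e_j$ for some $j$. Then $a_j$ is a basis vector of the flat node $\alpha$, so $\lambda_j=\lambda$, and the old arc $e_j$ belongs to the $\lambda$th run. The run would thus traverse $f_i$ in both directions. This is impossible for a walk in a path or a cycle that never turns back.

Consequently the run leaves $\alpha$ through $f_i$, while $Q_0$ leaves $\alpha$ through the other edge of $C$. Both reach $\beta$ without turning back. So $C$ is a cycle, and together they cover all its edges. Consider the color class of $C$ that does not contain $f_i$. Its edges on the run are used as forward arcs, so they are regular by (W2). Its edges on $Q_0$ are regular by (b). Thus the whole class is regular, which contradicts Proposition~\ref{prop:normal}.

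This completes the proof of Theorem~\ref{thm:augment}.\hfill$\square$

\section{Size of the numbers}\label{sec:numbers}
\begin{proof}[Proof of Theorem~\ref{thm:general}]
The operation count was established in Section~\ref{subsec:definition}, so only the bit complexity remains. The backward matrices depend on $z$ and the input, but not on the potential. By the proof of Lemma~\ref{lem:backward}, each is either read off the inverse of a matrix of input entries of order at most $s$, or is a product of $O(n)$ input matrices and copies of $J$ divided by $c_C$. The vector of a candidate is a product of $O(n)$ matrices $A_e$ and $R_f$.

At all times, a column of $P_\gamma$ is either an initial column or has the form $v(W')/v(W)$ for two walks of a single iteration. So sizes do not accumulate from one iteration to the next. The other numbers used are coordinates of such vectors in bases of such vectors, and the determinants $\det A_e^P$ tested in the rearrangement. All of these have polynomial encoding length, over $\Q$ and over $\Q(t)$ with dense encoding.
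\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply the algorithm with $\K=\F(t)$, $s=2$, and $A_e=A_{\alpha\beta}t^{d_{\alpha\beta}}$. Put $d_e:=0$ on the terminal edges. Each $c_C$ is a monomial in $t$, and $R_f$ is $t^{-d_f}$ times a matrix over $\F$. It follows that every vector $v(W)$, and every column of every potential, is a power of $t$ times a vector over $\F$. We store it as an integer exponent and a constant vector.

Products, determinants, and coordinates of such objects are computed with $O(1)$ operations in $\F$ and $O(1)$ additions and subtractions of exponents. The running time is therefore $O(r(m+n\log n))$. This is $O(\mu\nu\min\{\mu,\nu\})$, because $r\le2n$, $m\le\mu\nu$, and $n^2\le\mu\nu$.

By the description in the previous proof, every exponent is a signed sum of $O(n)$ weights, and for $\F=\Q$ the constants have polynomial bit length. Hence the algorithm is strongly polynomial.
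\end{proof}

\end{document}
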